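\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\ran}{ran}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Quasi-equivalence of Gaussian states\\ without purification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Longo characterised the quasi-equivalence of two Gaussian states on the Weyl
algebra by two Hilbert-Schmidt conditions on their polarisers. We give a short
proof that uses only the Bose Fock space and the spectral theorem. Necessity is
obtained by differentiating twice the vacuum expectation value of an
intertwining relation, and sufficiency by writing down a product vector. The
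proof needs no purification, no Tomita-Takesaki theory and no previous
equivalence criterion, not even Shale's. It also applies to states that are
neither factorial nor faithful.
\end{abstract}

\section{Introduction}

Let $H$ be a real linear space and $\beta$ an anti-symmetric bilinear form on
it. The Weyl $C^*$-algebra $C^*(H)$ is generated by unitaries $V(h)$, $h\in H$,
subject to $V(h)^*=V(-h)$ and
\begin{equation}\label{CCR}
V(h+k)=e^{i\beta(h,k)}V(h)V(k)\,,\quad h,k\in H\,.
\end{equation}
Every real scalar product $\alpha$ with
$\beta(h,k)^2\le\alpha(h,h)\alpha(k,k)$ gives a Gaussian state
\[
\varphi_\alpha\big(V(h)\big)=e^{-\frac12\alpha(h,h)}\,.
\]
In infinite dimension two such states may well have disjoint GNS
representations, and one wants to read from the scalar products whether the
representations are quasi-equivalent.

For pure states the answer is Shale's theorem \cite{Sh}. Mixed states were
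treated by Araki \cite{Ar}, Van Daele \cite{vD} and Holevo \cite{Ho}, and in
general by Araki and Yamagami \cite{AY}. For factorial standard subspaces, Longo
\cite[Thm.~4.2]{Lo} gave a criterion in terms of the polarisers, which are
functions of the modular Hamiltonians. This is the theorem that we reprove here,
as Theorem \ref{longo}. See \cite{CM,CS} for its relation to \cite{AY} and for
applications.

The usual route to these results is the doubling of Powers and St\o rmer
\cite{PS}, see also \cite{Wo}. One extends the states to a larger algebra, shows
that quasi-equivalence passes to the extensions, compares the extensions, and
translates the outcome back. In \cite{Lo} these steps use the symplectic
dilation, the standard implementation of isomorphisms of von Neumann algebras,
Shale's theorem, and a calculus of matrices of unbounded operators. The recent
simplified proof of the Araki-Yamagami theorem by Caminiti, Capeccia and Sorce
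\cite{CCS} also goes through the purification defined by the modular
conjugation, and then treats a pure and an abelian part. Yamagami \cite{Ya}
works instead with the square roots of the states in the standard form, and
computes their scalar product as a Hellinger integral.

We compare the two given representations directly. Let $S$ be any non-zero
intertwiner between them. The vacuum expectation value of the intertwining
relation expresses the difference of the two scalar products through the one-
and two-particle components of the vectors $Se^0$ and $S^*e^0$, where $e^0$ is
the vacuum. A two-particle vector is a Hilbert-Schmidt operator, and the
resulting identity, equation \eqref{key} below, has exactly the form needed to
take square roots. This proves necessity. For sufficiency, we realise one state
as a product of one-mode Gaussian vectors in the representation of the other.

The intertwiner argument is our contribution; several of its surroundings are
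known. Condition $(iii)$ of Theorem \ref{general} is a variant of conditions in
\cite[Prop.~6.6]{AY} and \cite{CCS}, and the dichotomy between
quasi-equivalence and disjointness is in \cite{MY}. Reading a Hilbert-Schmidt
condition from a two-particle component is classical for pure states, see
\cite{Wa}. Lemma \ref{squeeze} is the easy half of Shale's theorem, proved here
by Kakutani's product argument \cite{Ka}, and the quadratic form to which we
apply it is the covariance of the Gaussian measure in \cite{Ya}. Estimates like
Lemma \ref{root} are familiar in matrix perturbation theory \cite{Li}. None of
these results is assumed.

Section \ref{basic} fixes the representations and proves the lemma on square
roots. Section \ref{fock} contains two computations in Fock space. In Section
\ref{QE} we prove the criterion, first in a form with bounded operators and then
in the form of \cite{Lo}.

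\section{Basic structure}\label{basic}

\subsection{Polarisers}\label{pol}

Throughout the paper, $\alpha_1$ and $\alpha_2$ are equivalent scalar products
that make $H$ a real Hilbert space, and
$\beta(h,k)^2\le\alpha_j(h,h)\alpha_j(k,k)$ for $j=1,2$. The \emph{polarisers}
$D_j$ and the bounded invertible operator $G$ are defined by
\[
\beta(h,k)=\alpha_j(h,D_jk)\,,\qquad \alpha_1(h,k)=\alpha_2(h,Gk)\,.
\]
Thus $D_j$ is a skew-selfadjoint contraction of $(H,\alpha_j)$, and
\begin{equation}\label{DG}
D_2=GD_1\,.
\end{equation}
We set
\[
C_j=\sqrt{1+D_j^2}\,,
\]
the square root being taken with respect to $\alpha_j$.

In the terminology of \cite{Lo}, $(H,\alpha_j,\beta)$ is an \emph{abstract
standard subspace} if $\ker C_j=\{0\}$, and is \emph{factorial} if
$\ker D_j=\{0\}$. In the factorial case the equivalence of $\alpha_1$ and
$\alpha_2$ follows from completeness by the closed graph theorem, since the
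functionals $\beta(h,\cdot)$ separate points and are continuous for both norms.

\subsection{One-particle structure}\label{ops}

Complex scalar products are linear in the second variable. Given a complex
Hilbert space $\cH$, let $e^{\cH}$ be its Bose Fock space. The coherent vectors
$e^x=\bigoplus_n x^{\otimes n}/\sqrt{n!}$, $x\in\cH$, are total in $e^\cH$. The
Weyl unitaries $V(x)$ on $e^\cH$ are strongly continuous in $x$, satisfy
\eqref{CCR} with $\beta=\Im(\cdot,\cdot)$, and
\begin{equation}\label{vac}
V(x)e^0=e^{-\frac12\|x\|^2}e^x\,.
\end{equation}
An orthogonal decomposition of $\cH$ gives a tensor product decomposition of
$e^\cH$, of the vacuum $e^0$ and of the Weyl unitaries; an infinite tensor
product is taken with respect to the vacua. These are all the facts on Fock
space that we use, see \cite{Gu}.

Let $\cH_j$ be the complexification $H_\CC$ of $H$, with the scalar product
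$(\cdot,\cdot)_j$ that extends $\alpha_j$. Operators on $H$ are extended complex
linearly. A bar denotes the complex conjugation of $H_\CC$, and
$\bar Ax=\overline{A\bar x}$ for an operator $A$. On $\cH_j$ we have the positive
operators
\[
\kappa_j=\sqrt{1+iD_j}\,,\qquad \bar\kappa_j=\sqrt{1-iD_j}\,,\qquad
\text{with}\quad \kappa_j\bar\kappa_j=C_j\,.
\]
Since $(\kappa_jh,\kappa_jk)_j=\alpha_j(h,k)+i\beta(h,k)$ for $h,k\in H$, the
formula
\[
\pi_j\big(V(h)\big)=V(\kappa_jh)
\]
defines a representation of $C^*(H)$ on $e^{\cH_j}$ in which the vacuum gives
the state $\varphi_{\alpha_j}$. This is the familiar construction, cf.\
\cite[Sect.~2]{CS}. The cyclic subspace of the vacuum contains the derivatives at
$0$ of $(t_1,\dots,t_n)\mapsto e^{\kappa_j(t_1h_1+\dots+t_nh_n)}$, so it is the
Fock space over $(\ker\kappa_j)^\perp$. Factoring out $e^{\ker\kappa_j}$, we see
that \emph{$\pi_j$ is a multiple of the GNS representation of
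$\varphi_{\alpha_j}$}.

\subsection{Hilbert-Schmidt perturbations}

The ideal $\cL^2$ of Hilbert-Schmidt operators is the same for $\cH_1$ and
$\cH_2$, and an operator on $H$ is Hilbert-Schmidt iff its complex extension is.
For bounded operators we write
\[
A\equiv B\quad\text{if}\quad A-B\in\cL^2\,.
\]
This relation is preserved by sums, products, bounded inverses and complex
conjugation. The next lemma says when it is preserved by square roots.

\begin{lemma}\label{root}
Let $a$ and $b$ be bounded positive operators on $\cH_1$ and $\cH_2$
respectively. If $b^2-a^2=bP+Qa$ with $P,Q\in\cL^2$, then $a\equiv b$.
\end{lemma}

\begin{proof}
Regard $W=b-a$, $P$ and $Q$ as operators $\cH_1\to\cH_2$. We have
$bW+Wa=b^2-a^2$, hence
\[
W-e^{-tb}We^{-ta}=\int_0^te^{-sb}(bP+Qa)e^{-sa}\,ds\,,\quad t>0\,.
\]
Left multiplication by $b$ and right multiplication by $a$ are commuting
positive operators on the Hilbert space $\cL^2(\cH_1,\cH_2)$. As
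$0\le\int_0^t\lambda e^{-s(\lambda+\mu)}ds\le1$ for $\lambda,\mu\ge0$, the
spectral theorem shows that the right hand side has Hilbert-Schmidt norm at most
$\|P\|_2+\|Q\|_2$. When $t\to\infty$, $e^{-tb}We^{-ta}$ tends strongly to
$E_b(b-a)E_a=0$, where $E_a,E_b$ are the orthogonal projections onto the kernels
of $a,b$. So $\|W\|_2\le\|P\|_2+\|Q\|_2$ by Fatou's lemma.
\end{proof}

\section{Vectors in Fock space}\label{fock}

In this section $\cH$ is the complexification of a real Hilbert space
$(H,\alpha)$.

\begin{lemma}\label{hess}
Let $\xi\in e^\cH$ with $(\xi,e^0)\ne0$. There is a Hilbert-Schmidt operator $B$
on $\cH$ such that
\[
\partial_s\partial_t\log\big(\xi,e^{sx+ty}\big)\big|_{s=t=0}=(\bar x,By)\,,
\quad x,y\in\cH\,.
\]
\end{lemma}

\begin{proof}
We may assume $(\xi,e^0)=1$. With $\xi'$ and $\xi''$ the one- and two-particle
components of $\xi$,
\[
(\xi,e^x)=1+(\xi',x)+\tfrac1{\sqrt2}(\xi'',x\otimes x)+O(\|x\|^3)\,.
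\]
So the derivative equals $(\eta,x\otimes y)$, where
$\eta=\sqrt2\,\xi''-\xi'\otimes\xi'\in\cH\otimes\cH$. In an orthonormal basis of
$H$, the matrix entries of $B$ are the conjugates of the coefficients of $\eta$,
which are square summable.
\end{proof}

\begin{lemma}\label{squeeze}
Let $M$ be a positive invertible operator on $H$ with $M-1$ Hilbert-Schmidt.
There is a unit vector $\Psi\in e^\cH$ such that
\[
\big(\Psi,V(x+iy)\Psi\big)=e^{-\frac12\alpha(x,Mx)-\frac12\alpha(y,M^{-1}y)}\,,
\quad x,y\in H\,.
\]
\end{lemma}

\begin{proof}
For $H=\RR$ and $M=m>0$, use the Schr\"odinger picture $e^\CC=L^2(\RR)$, where
$\big(V(x+iy)g\big)(q)=e^{ix(q+y)}g(q+2y)$. The unit vector
$g_m(q)=(2\pi m)^{-1/4}e^{-q^2/4m}$ has the required property, and $g_1$ is the
vacuum. Moreover $(g_1,g_m)^2=2\sqrt m/(1+m)$, so
\[
0\le1-(g_1,g_m)\le\frac{(\sqrt m-1)^2}{1+m}\le(m-1)^2\,.
\]
In general, choose an orthonormal basis of eigenvectors of $M$, with eigenvalues
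$m_n$, and factorise $e^\cH$ accordingly. As $\sum_n(m_n-1)^2<\infty$, the
product $\Psi=\bigotimes_ng_{m_n}$ converges in $e^\cH$. The formula holds for
$x,y$ in the linear span of the basis, hence for all $x,y$ by continuity.
\end{proof}

\section{Gaussian states and quasi-equivalence}\label{QE}

Two representations are disjoint if they have no non-zero bounded intertwiner,
and quasi-equivalent if each is contained in a multiple of the other. For states,
these terms refer to the GNS representations.

\subsection{The general criterion}

Here the subspaces need not be standard or factorial.

\begin{theorem}\label{general}
With $\alpha_1,\alpha_2$ as in Section \ref{pol}, the following are equivalent:
\begin{itemize}
\item[$(i)$] $\varphi_{\alpha_1}$ and $\varphi_{\alpha_2}$ are quasi-equivalent;
\item[$(ii)$] $\varphi_{\alpha_1}$ and $\varphi_{\alpha_2}$ are not disjoint;
\item[$(iii)$] $G\equiv1$ and $C_1\equiv C_2$.
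\end{itemize}
\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)$ is clear.

$(ii)\Rightarrow(iii)$: Let $S_0:e^{\cH_1}\to e^{\cH_2}$ be a non-zero
intertwiner of $\pi_1$ and $\pi_2$. Since coherent vectors are total, there are
$z_j\in\cH_j$ such that $S=V(z_2)^*S_0V(z_1)$ satisfies $(e^0,Se^0)\ne0$. By
\eqref{CCR},
\[
S\,V(\kappa_1h)=e^{i\ell(h)}\,V(\kappa_2h)\,S\,,\quad h\in H\,,
\]
for a real linear functional $\ell$. Taking the vacuum expectation value, and
using \eqref{vac}, we get
\[
e^{-\frac12\alpha_1(h,h)}\,\big(S^*e^0,e^{\kappa_1h}\big)
=e^{i\ell(h)}\,e^{-\frac12\alpha_2(h,h)}\,
\overline{\big(Se^0,e^{-\kappa_2h}\big)}\,.
\]
Replace $h$ by $sh+tk$, with $s,t\in\RR$ and $h,k\in H$, and apply
$\partial_s\partial_t\log$ at $s=t=0$. The linear phase drops out, and Lemma
\ref{hess} gives $B_1,B_2\in\cL^2$, independent of $h,k$, with
\[
-\alpha_1(h,k)+(h,\bar\kappa_1B_1\kappa_1k)_1
=-\alpha_2(h,k)+(h,\kappa_2\bar B_2\bar\kappa_2k)_2\,.
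\]
As $(\cdot,\cdot)_1=(\cdot,G\,\cdot)_2$, this says that
\begin{equation}\label{key}
1-G=\kappa_2P+Q\kappa_1\,,
\end{equation}
where $P=\bar B_2\bar\kappa_2$ and $Q=-G\bar\kappa_1B_1$ are in $\cL^2$. In
particular $G\equiv1$. By \eqref{DG} and \eqref{key},
\[
\kappa_2^2-\kappa_1^2=(G-1)iD_1=(1-G)(1-\kappa_1^2)
=\kappa_2P+\big(Q-(1-G)\kappa_1\big)\kappa_1\,.
\]
Lemma \ref{root} yields $\kappa_1\equiv\kappa_2$, and therefore
$C_1=\kappa_1\bar\kappa_1\equiv\kappa_2\bar\kappa_2=C_2$.

$(iii)\Rightarrow(i)$: Write $\kappa_j=u_j+iv_j$, where
$u_j=(\kappa_j+\bar\kappa_j)/2$ and $v_j=(\kappa_j-\bar\kappa_j)/2i$ map $H$ into
$H$. Then $u_j$ is selfadjoint for $\alpha_j$ and
\[
u_j^2=\tfrac12(1+C_j)\,,\qquad u_jv_j=\tfrac12D_j\,,
\]
so $u_j$ is invertible. The map $R=u_1u_2^{-1}:(H,\alpha_2)\to(H,\alpha_1)$ has
adjoint $R^*=u_2^{-1}Gu_1$. By \eqref{DG} and $(iii)$,
\[
Ru_2=u_1\,,\qquad R^*v_1=v_2\,,\qquad
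R^*R=u_2^{-1}Gu_1^2u_2^{-1}\equiv1\,.
\]
Let $\Psi\in e^{\cH_2}$ be the vector of Lemma \ref{squeeze} for $M=R^*R$. With
$\|\cdot\|$ the norm of $\cH_1$, we have for $h\in H$
\[
\big(\Psi,V(\kappa_2h)\Psi\big)
=e^{-\frac12\|Ru_2h\|^2-\frac12\|(R^*)^{-1}v_2h\|^2}
=e^{-\frac12\|u_1h+iv_1h\|^2}=e^{-\frac12\alpha_1(h,h)}\,.
\]
So $\varphi_{\alpha_1}$ is a vector state of $\pi_2$, and its GNS representation
is contained in a multiple of that of $\varphi_{\alpha_2}$. Since $(iii)$ is
symmetric in $\alpha_1,\alpha_2$, the reverse containment holds too.
\end{proof}

\subsection{Factorial standard subspaces}

We come to the statement in \cite[Thm.~4.2]{Lo}.

\begin{theorem}[Longo]\label{longo}
Suppose that $(H,\alpha_1,\beta)$ and $(H,\alpha_2,\beta)$ are factorial abstract
standard subspaces. Then $\varphi_{\alpha_1}$ and $\varphi_{\alpha_2}$ are
quasi-equivalent if and only if both the operators
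\begin{gather}
\big(D_1^{-1}-D_2^{-1}\big)-\sqrt{1+D_2^2}\,
\Big(D_1^{-1}\sqrt{1+D_1^2}-D_2^{-1}\sqrt{1+D_2^2}\Big)\,,\label{t1}\\
D_2\Big(D_1^{-1}\sqrt{1+D_1^2}-D_2^{-1}\sqrt{1+D_2^2}\Big)\label{t2}
\end{gather}
are Hilbert-Schmidt on $H$.
\end{theorem}

The inverses may be unbounded, so we specify the domains. Multiplying out the
terms that involve only $D_2$, the expressions \eqref{t1} and \eqref{t2} become
\[
X=D_1^{-1}+D_2-C_2D_1^{-1}C_1\,,\qquad Y=D_2D_1^{-1}C_1-C_2\,,
\]
which are defined on the dense subspace $\ran D_1$. The condition is that $X$ and
$Y$ have Hilbert-Schmidt closures. We shall see that $X$ and $Y$ are always
bounded. Hence, whenever the term-by-term domain $\ran D_1\cap\ran D_2$ of
\eqref{t1} and \eqref{t2} is dense, one may equally well take the closures from
that domain.

\begin{proof}
Set $K_j=D_j(1+C_j)^{-1}$. Since $D_j^2=C_j^2-1$, we have
\begin{equation}\label{K}
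D_j=K_j+C_jK_j\,,\qquad C_j=1+K_jD_j\,.
\end{equation}
On $\ran D_1$ we thus have $D_1^{-1}C_1=D_1^{-1}+K_1$, and $D_2D_1^{-1}=G$ by
\eqref{DG}. Substituting,
\[
X=-K_2(G-1)-C_2(K_1-K_2)\,,\qquad Y=(G-1)+D_2(K_1-K_2)\,.
\]
So $X$ and $Y$ are bounded, and $X+K_2Y=K_2-K_1$ by \eqref{K}. It follows that
they are both Hilbert-Schmidt iff $G\equiv1$ and $K_1\equiv K_2$.

If $G\equiv1$, then $D_1\equiv D_2$. In this case the formulas
$K_j=D_j(1+C_j)^{-1}$ and $C_j=1+K_jD_j$ show that $K_1\equiv K_2$ iff
$C_1\equiv C_2$. Now apply Theorem \ref{general}.
\end{proof}

The following two remarks are not used above.

\begin{remark}
In terms of the modular Hamiltonians $L_j$, one has $D_j=i\tanh(L_j/2)|_H$ by
\cite[Prop.~2.4]{Lo}, so $C_j=\big(1/\cosh(L_j/2)\big)|_H$ and
$K_j=i\tanh(L_j/4)|_H$. Given that $\alpha_1-\alpha_2$ is a Hilbert-Schmidt form,
quasi-equivalence is therefore decided by the difference of either of these two
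bounded functions of the modular Hamiltonians.
\end{remark}

\begin{remark}
The terms in \eqref{t1} and \eqref{t2} do have to be multiplied out in general,
because $\ran D_1\cap\ran D_2$ need not be dense even for quasi-equivalent
states. Let $(H,\alpha_1,\beta)$ be a factorial standard subspace with
$D_1^{-1}$ unbounded, take $f\notin\ran D_1$ and set
\[
\alpha_2(h,k)=\alpha_1(h,k)+\alpha_1(f,h)\,\alpha_1(f,k)\,.
\]
If $h\in\ran D_1\cap\ran D_2$, then $G^{-1}h=h+\alpha_1(f,h)f$ lies in
$\ran D_1$, so $h$ is orthogonal to $f$. On the other hand, $\varphi_{\alpha_2}$
is the average of the vector states of $\pi_1$ given by
$V(-\frac{it}{2}\kappa_1f)e^0$, with $t$ a standard normal variable. So the two
states are not disjoint, and they are quasi-equivalent by Theorem \ref{general}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ar} H. Araki, \emph{On quasifree states of the canonical commutation
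relations (II)}, Publ. RIMS Kyoto Univ. 7 (1971/72), 121--152.

\bibitem{AY} H. Araki, S. Yamagami, \emph{On quasi-equivalence of quasifree
states of the canonical commutation relations}, Publ. RIMS Kyoto Univ. 18 (1982),
283--338.

\bibitem{CCS} J. Caminiti, F. Capeccia, J. Sorce, \emph{Excitability in quantum
field theory}, arXiv:2604.19861.

\bibitem{CS} A. Chialastri, K. Sanders, \emph{Quasi-equivalence of Gaussian
states and energy estimates for functions of modular Hamiltonians},
arXiv:2506.03907.

\bibitem{CM} R. Conti, G. Morsella, \emph{Quasi-free isomorphisms of second
quantization algebras and modular theory}, arXiv:2305.07606.

\bibitem{Gu} A. Guichardet, \emph{Symmetric Hilbert Spaces and Related Topics},
Lecture Notes in Math. 261, Springer, 1972.

\bibitem{Ho} A. S. Holevo, \emph{On quasiequivalence of locally normal states},
Theor. Math. Phys. 13 (1972).

\bibitem{Ka} S. Kakutani, \emph{On equivalence of infinite product measures},
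Ann. of Math. 49 (1948), 214--224.

\bibitem{Li} R.-C. Li, \emph{Relative perturbation theory: II. Eigenspace and
singular subspace variations}, SIAM J. Matrix Anal. Appl. 20 (1998), 471--492.

\bibitem{Lo} R. Longo, \emph{Modular structure of the Weyl algebra}, Commun.
Math. Phys. 392 (2022), 145--183; revised version arXiv:2111.11266.

\bibitem{MY} T. Matsui, S. Yamagami, \emph{Kakutani dichotomy on free states},
arXiv:1203.3581.

\bibitem{PS} R. T. Powers, E. St\o rmer, \emph{Free states of the canonical
anticommutation relations}, Commun. Math. Phys. 16 (1970), 1--33.

\bibitem{Sh} D. Shale, \emph{Linear symmetries of free boson fields}, Trans.
Amer. Math. Soc. 103 (1962), 149--167.

\bibitem{vD} A. Van Daele, \emph{Quasi-equivalence of quasi-free states on the
Weyl algebra}, Commun. Math. Phys. 21 (1971), 171--191.

\bibitem{Wa} R. M. Wald, \emph{Existence of the S-matrix in quantum field theory
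in curved space-time}, Ann. Phys. 118 (1979), 490--510.

\bibitem{Wo} S. L. Woronowicz, \emph{On the purification of factor states},
Commun. Math. Phys. 28 (1972), 221--235.

\bibitem{Ya} S. Yamagami, \emph{Geometry of quasi-free states of CCR algebras},
arXiv:0801.1739.

\end{thebibliography}

\end{document}
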